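\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[centering]{geometry}
\usepackage{hyperref}

\newcommand{\bA}{\mathbb A}\newcommand{\bC}{\mathbb C}\newcommand{\bG}{\mathbb G}
\newcommand{\bP}{\mathbb P}\newcommand{\bQ}{\mathbb Q}\newcommand{\bZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}\newcommand{\cC}{\mathcal C}\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}\newcommand{\cM}{\mathcal M}\newcommand{\cZ}{\mathcal Z}
\newcommand{\fc}{\mathfrak c}\newcommand{\fg}{\mathfrak g}\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}\newcommand{\fl}{\mathfrak l}\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}\newcommand{\fq}{\mathfrak q}\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}\newcommand{\fu}{\mathfrak u}\newcommand{\fv}{\mathfrak v}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ad}{ad}
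\DeclareMathOperator{\divi}{div}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Moment map and bigness of tangent bundles of equivariant models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$G$-variety, tangent bundle, moment map, coisotropic action}

\begin{document}

\begin{abstract}
Let a connected linear algebraic group $G$ act on a projective manifold $X$. Let $\theta$ be the Liouville form of $T^*X$ and let $F$ be a general fibre of the moment map. We prove that $TX$ is big if $d\theta|_F=0$, and that $X$ has a smooth equivariant blow-up whose tangent bundle is not big if $\theta\wedge d\theta|_F\neq0$. For $G$ reductive or nilpotent, this determines the $G$-varieties all of whose smooth projective equivariant models have big tangent bundle. In the reductive case they are the spherical varieties and the products $G/P\times\bP^1$. We also show that all smooth projective equivariant compactifications of $G$ have big tangent bundle if and only if $G$ is commutative or is the group of dilations of an affine space.
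\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties are irreducible and defined over $\bC$.

The tangent bundle of a projective manifold $X$ is \emph{big} if the tautological divisor of $\bP(T^*X)$ is big. Group actions are the main source of examples. Using the moment map $\Phi:T^*X\to\fg^*$, J.~Liu extended Hsiao's theorem on toric varieties \cite{Hsi} as follows.

\begin{thm}[{\cite[Theorem 1.2]{Liu}}]\label{t.Liu}
A smooth projective $G$-variety has big tangent bundle if it is spherical with a $G$-stable affine open subset, if it is horospherical, or if $G$ is a commutative linear algebraic group with an open orbit.
\end{thm}

Related work goes in two directions.
\begin{itemize}
\item The algebra $\bC[T^*X]$ is studied in \cite{FL} for toric and horospherical varieties, and in \cite{Kon} for two-sided compactifications of reductive groups. These varieties are covered by Theorem \ref{t.Liu}.
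\item Bigness is known to fail in special situations. It fails for the quasi-homogeneous Mukai--Umemura threefold \cite{HL}, and it is lost after blowing up enough general points of $\bP^2$ \cite{HLS} or of a ruled surface \cite{KK}.
\end{itemize}

Call a smooth projective $G$-variety a \emph{model} of $X$ if it is equivariantly birational to $X$. The optimal form of Theorem \ref{t.Liu} would say for which actions every model has big tangent bundle. Our main result decides this, outside one borderline case, in terms of the Liouville form $\theta$ of $T^*X$. We assume neither that $G$ is reductive nor that it has an open orbit.

\begin{thm}\label{t.main}
Let $G$ be a connected linear algebraic group, let $X$ be a smooth projective $G$-variety, and let $F$ be a general fibre of $\Phi$ over its image.
\begin{enumerate}
\item If $d\theta|_F=0$, then every model of $X$ has big tangent bundle.
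\item If $\theta\wedge d\theta|_F\neq0$, then there is a model $X'$, with an equivariant birational morphism $X'\to X$, such that $TX'$ is not big.
\end{enumerate}
\end{thm}

The condition in (1) says that the action on $T^*X$ is coisotropic \cite{Vin}, and we then call $X$ \emph{coisotropic}. It holds in all three cases of Theorem \ref{t.Liu}, for all spherical varieties, and for symmetric spaces of arbitrary linear algebraic groups (Example \ref{e.coisotropic}). The proof of (1) is short. The main work is the converse (2), which gives the following characterisations.

\begin{cor}\label{c.main}
Let $G$ and $X$ be as in Theorem \ref{t.main}.
\begin{enumerate}
\item Let $G$ be reductive. All models of $X$ have big tangent bundle if and only if $X$ is spherical or $X\cong G/P\times\bP^1$, where $P$ is parabolic and $G$ acts trivially on $\bP^1$.
\item Let $G$ be nilpotent, acting non-trivially. All models of $X$ have big tangent bundle if and only if $X$ is coisotropic.
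\item Let $G$ be arbitrary. All models of the $G\times\bG_m$-variety $X\times\bP^1$ have big tangent bundle if and only if $X$ is coisotropic.
\end{enumerate}
\end{cor}

By (3), the coisotropic varieties form the largest class to which Theorem \ref{t.Liu} extends and which is closed under products and change of model. Statement (1) parallels Akhiezer's characterisation of spherical homogeneous spaces by the finiteness of the number of orbits in all their embeddings \cite{Akh}.

For compactifications of groups we obtain a complete answer, which includes the exact converse of the third case of Theorem \ref{t.Liu}. For $k,m\geq1$, let $G_{k,m}=\bG_m\ltimes\bG_a^k$, where $\bG_m$ acts with the single weight $m$. Thus $G_{k,1}$ is the group of dilations $b\mapsto sb+v$ of $\bA^k$.

\begin{thm}\label{t.groups}
Let $G$ be a connected linear algebraic group.
\begin{enumerate}
\item Every smooth projective $G\times G$-equivariant compactification of $G$ has big tangent bundle.
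\item All smooth projective compactifications of $G$ that are equivariant for left translations have big tangent bundle if and only if $G$ is commutative or $G\cong G_{k,1}$ for some $k$.
\end{enumerate}
\end{thm}

\begin{rem}
In particular, an open orbit of a unipotent group does not imply bigness, already for the Heisenberg group of dimension $3$.

Theorem \ref{t.main} leaves out the case where $d\theta|_F\neq0$ and $\theta\wedge d\theta|_F=0$. We settle this case only in the situations above. No condition on the local geometry of the action can decide it: the groups $G_{k,1}$ and $G_{k,2}$ both belong to it and have the same Lie algebra, but they behave differently.
\end{rem}

To prove Theorem \ref{t.main}(2), we construct $G$-stable divisors in $T^*X$ whose characteristic curves become complete on a suitable model. They play the role of the total dual VMRT of \cite{HR,HLS}. Section \ref{s.criteria} shows that a configuration of such divisors obstructs bigness. Section \ref{s.normal} gives a normal form for $\theta$; its Lie-theoretic part adapts the induction of Kirillov, Dixmier and Duflo \cite{Dix,Duf}. The divisors are written down in Section \ref{s.proof}.

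\section{Notation and facts used}

From now on $G$ is a connected linear algebraic group and $X$ is a smooth projective $G$-variety of dimension $n$. We write $\pi:T^*X\to X$ for the projection and put $\omega=d\theta$. The symbol $\perp$ denotes annihilators. Pull-backs of functions and forms are often denoted by the same letters, and bases of families are shrunk without further mention.

\subsection{Bigness and valuations}\label{ss.facts}
We have $\bC[T^*X]=\bigoplus_m H^0(X,\Sym^mTX)$, and $TX$ is big if and only if this algebra has transcendence degree $2n$. In that case, Kodaira's lemma gives for every effective divisor $A$ on $X$ a non-zero homogeneous $f\in\bC[T^*X]$ with $\divi(f)\geq\pi^*A$. If $X'\to X$ is a birational morphism of projective manifolds, then $\bC[T^*X']\subseteq\bC[T^*X]$.

The restriction of a divisorial valuation to a subfield is trivial or a multiple of a divisorial valuation. More generally, equality in Abhyankar's inequality passes to subfields. Finitely many $G$-invariant divisorial valuations of $\bC(X)$ are realised by prime divisors on some model $X'\to X$: blow up their centres repeatedly \cite[Lemma 2.45]{KM} and take an equivariant resolution.

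\subsection{General fibres of the moment map}
Let $\cM\subseteq\fg^*$ be the closure of the image of $\Phi$. Fix a smooth dense $G$-stable open subset $\cM^\circ$ over which $\Phi$ is smooth and surjective, and in which all orbits have the same dimension. Put $\fs_\xi=(T_\xi\cM)^\perp\subseteq\fg$. The pull-back of $\theta$ by the action map $G\times T^*X\to T^*X$ is
\begin{equation}\label{eq.action}
\theta+\langle\Phi,g^{-1}dg\rangle .
\end{equation}

\begin{lem}\label{l.fibre}
Let $\xi\in\cM^\circ$ and $w\in F=\Phi^{-1}(\xi)$.
\begin{enumerate}
\item We have $\fg_w=\fs_\xi\supseteq[\fg_\xi,\fg_\xi]$.
\item The kernel of $\omega|_F$ at $w$ is $\fg_\xi w$. Hence the rank of $\omega|_F$, called the \emph{corank}, does not depend on $\xi$ or $w$.
\item The form $\theta\wedge\omega|_F$ vanishes at $w$ if and only if the corank is $0$, or the corank is $2$ and $\xi\in\fg\xi$.
\end{enumerate}
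\end{lem}

\begin{proof}
The kernel of $d_w\Phi$ is the $\omega$-orthogonal of $\fg w$, and its image is $\fg_w^\perp$. This gives $\fg_w=\fs_\xi$ and (2). Extend $a\in\fg_\xi$ to a local section $a(\xi')\in\fg_{\xi'}$. Differentiating $a(\xi')\xi'=0$ gives $a\,T_\xi\cM\subseteq\fg\xi=\fg_\xi^\perp$, which completes (1).

A form of rank at least $4$ has non-zero product with every non-zero covector. So in that case $\theta\wedge\omega|_F$ vanishes only where $\theta|_F$ does, and it is non-zero on a dense open subset of $F$, since $\theta|_F$ cannot vanish on an open set. If the corank is $2$, then $\theta\wedge\omega|_F$ vanishes exactly when $\theta$ kills $\fg_\xi w$, that is, when $\xi\in\fg_\xi^\perp=\fg\xi$. This proves (3) for general $w$ in each component of $F$, which is the sense in which it is meant and used.
\end{proof}

\begin{thm}[{\cite[Satz 7.1]{Kno90}, \cite[Theorem 8.17]{Tim}}]\label{t.Knop}
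Let $G$ be reductive, and let $c(X)$ and $r(X)$ be the complexity and the rank of $X$. Then the corank is $2c(X)$, and a general $G$-orbit in $\cM$ has codimension $r(X)$.
\end{thm}

\section{Criteria for bigness and for non-bigness}\label{s.criteria}

\subsection{Coisotropic varieties}
For spherical varieties, the components of $F$ are the tori studied by Knop \cite{Kno94}. We only need to know that they are affine.

\begin{proof}[Proof of Theorem \ref{t.main}(1)]
The corank is the same for all models, so it suffices to treat $X$. By Lemma \ref{l.fibre}(2), every orbit of the identity component $G_\xi^0$ in $F$ is open, hence is a connected component of $F$. By Lemma \ref{l.fibre}(1), it is a quotient of $G_\xi^0$ by a normal subgroup. So $F$ is affine.

The same argument applies at the geometric generic point of $\cM$. Thus the generic fibre of $\Phi$ is affine. By spreading out, there is a non-zero $P\in\bC[\cM]$ such that $\{P\circ\Phi\neq0\}$ is an affine open subset of $T^*X$. Its coordinate ring is $\bC[T^*X][1/P]$, so $\bC[T^*X]$ has transcendence degree $2n$.
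\end{proof}

\begin{example}\label{e.coisotropic}
Spherical varieties are coisotropic by Theorem \ref{t.Knop}. Next, suppose that $X$ has an open orbit $G/H$, and let $w$ be the covector at the base point given by $\xi\in\fh^\perp\cap\cM^\circ$. Then $\pi$ identifies $T_wF$ with $\{x\in\fg/\fh\mid\xi([x,\fh])=0\}$. This space is the image of $\fg_\xi$, so that $X$ is coisotropic, in the following cases.
\begin{enumerate}
\item $G$ is commutative.
\item $\fg=\fh\oplus\fm$ is the eigenspace decomposition of an involution. Indeed, for $x\in\fm$ we have $\xi([x,\fm])\subseteq\xi(\fh)=0$.
\end{enumerate}
\end{example}

\subsection{Criterion for non-bigness via characteristic curves}
A \emph{punctured family} is a smooth projective family $\cC\to\cH$ of connected curves over a smooth variety, together with a non-empty divisor that is \'etale over $\cH$. The components of this divisor are the \emph{punctures}, and $\cC^\circ$ denotes its complement.

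\begin{defn}
A \emph{characteristic family} is a punctured family with $\dim\cC=2n-1$, together with a morphism $e:\cC^\circ\to T^*X$ with injective differential, such that $e^*\theta$ and $\Phi\circ e$ are pulled back from $\cH$. Its \emph{divisor} is the closure of $e(\cC^\circ)$. A puncture $\Sigma$ is \emph{simple} if
\begin{enumerate}[label=(\alph*)]
\item the valuation $\ord_\Sigma$ has no centre on $T^*X$, and
\item some $s\in\bC(X)$ pulls back to a rational function of order $1$ along $\Sigma$.
\end{enumerate}
\end{defn}

\begin{prop}\label{p.nonbig}
Consider a non-empty finite set of characteristic families with only simple punctures and with distinct divisors $E_i$. Assume that, for each $i$, a general punctured curve of the $i$-th family has at least two points mapped to $\bigcup_{j\neq i}E_j$. Then there is a model $X'\to X$ such that $TX'$ is not big.
\end{prop}

\begin{proof}
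\emph{Step 1. Invariance.} Consider one of the families, with divisor $E$. As $e^*\omega$ comes from $\cH$, the curves are tangent to the kernel of $\omega|_E$. This kernel is generically spanned by the Hamiltonian field $H_h$ of a local equation $h$ of $E$. Since $\Phi$ is constant on the curves, $\fg$ is tangent to $E$, so $E$ is $G$-stable. By (b), the curves are not contracted by $\pi$. Hence $E$ dominates $X$, for otherwise $H_h$ would be vertical.

Let $K\subseteq\bC(E)$ be the field of functions killed by $H_h$. It is $G$-stable and $\bC(\cH)$ is algebraic over it, so $\bC(E)/K$ is a function field in one variable. Only finitely many of its places have no centre on $E$. The group $G$ permutes them, and it fixes each of them because it has no proper subgroup of finite index. By (a), the restriction $v_\Sigma$ of $\ord_\Sigma$ to $\bC(X)$ is therefore $G$-invariant for every puncture $\Sigma$.

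\emph{Step 2. Completion of the curves.} Choose a model $X'\to X$ on which all the $v_\Sigma$, for all the families, are given by prime divisors. The induced map $\gamma:\cC\to X'$ sends $\Sigma$ dominantly to such a divisor, without ramification by (b). So $\gamma$ is smooth along $\Sigma$, and it is immersive on the curves there.

The map $\cC\dashrightarrow T^*X'$ is a rational section of $\gamma^*T^*X'$ whose image in $T^*\cC$ is the regular form $e^*\theta$. Along $\Sigma$, the bundle $\gamma^*T^*X'$ is a subbundle of $T^*\cC$. Hence the curves extend across their punctures as immersed curves in $T^*X'$.

\emph{Step 3. Conclusion.} Suppose that $TX'$ is big. Let $A$ be an effective ample divisor on $X$. Take a non-zero $f\in\bC[T^*X']\subseteq\bC[T^*X]$ whose divisor contains the pull-back of $A$. Choose $i$ such that $k=\ord_{E_i}(f)$ is minimal, and let $C$ be a general complete curve of the $i$-th family. For a local equation $h$ of $E_i$, the expression
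\[
(f/h^k)\,H_h^{\otimes k}
\]
does not depend on $h$ along $E_i$, and it defines a non-zero section of $(TC)^{\otimes k}$. This section is regular: compute in $T^*X$ away from the punctures and in $T^*X'$ at the punctures.

Now $f/h^k$ is divisible by the product of an equation of $A$ and the $k$-th powers of equations of the $E_j$, $j\neq i$. So the section has at least $2k+A\cdot C>2k$ zeros, counted with multiplicity. This contradicts $\deg(TC)^{\otimes k}\leq2k$.
\end{proof}

\subsection{Criteria for simple punctures}
In our applications $e$ will be explicit only in symplectic coordinates unrelated to $\pi$. The next two lemmas read off conditions (a) and (b) from $\theta$ alone.

\begin{lem}\label{l.moving}
Consider a punctured family with $\dim\cC=2n+1$ and a morphism $e:\cC^\circ\to T^*X$ such that
\[
e^*\theta=\eta+q\,dc+q'\,dc'.
\]
Assume that the form $\eta$, the functions $c,c'$ and the map $\Phi\circ e$ come from $\cH$, that $c'$ is non-constant, and that $q$ and $q'$ have poles of orders $1$ and $2$ respectively along every puncture. Assume also that $e$ is dominant on the general level sets of $c'$ and immersive on the general level sets of $(c,c')$, all these level sets being irreducible. Then for general $c'_0$, and then general $c_0$, the level set $\{c=c_0,\,c'=c'_0\}$ is a characteristic family with only simple punctures.
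\end{lem}

\begin{proof}
Only the simplicity needs proof. Suppose that a puncture $\Sigma$ dominates $X$. At its general point, the pull-back of $T^*X$ is a subbundle of $T^*\cC$. It contains $e^*\theta/q'$, whose value along $\Sigma$ is $dc'$. So $c'|_\Sigma$ is algebraic over $\bC(X)$. Consequently, after restricting to a general level set of $c'$, no puncture dominates $X$. From now on $\dim\cC=2n$, the map $e$ is dominant, and $\theta=\eta+q\,dc$.

Fix a puncture $\Sigma$ and put $t=1/q$. The non-zero form $\omega^n=n\,dq\wedge dc\wedge(d\eta)^{n-1}$ has a double pole along $\Sigma$. Thus $c$ is non-constant, and $\Sigma$ is mapped to the boundary of any projective compactification of $T^*X$. This gives (a) for general $c_0$.

Choose a smooth birational model of $X$, not necessarily equivariant, on which $\Sigma$ dominates a divisor $D$, with ramification index $\varepsilon$. Work at a general point of $\Sigma$, and take analytic coordinates $x_i$ at its image with $D=\{x_n=0\}$. The forms $dx_1,\dots,dx_{n-1},d\log x_n$ are part of a basis of $\Omega^1_\cC(\log\Sigma)$. Write
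\[
\eta+dc/t=p_1dx_1+\dots+p_{n-1}dx_{n-1}+p_n\,d\log x_n .
\]
Then the $tp_i$ are regular. Multiplying by $t$ and restricting to $\Sigma$ shows that $tp_n$ vanishes on $\Sigma$ and that $c|_\Sigma$ is locally a function on $D$. So we may choose $x_1$ with $x_1=c+\lambda t$, where $\lambda$ is holomorphic. Then
\[
\theta-dx_1/t=\eta-d\lambda-\lambda\,d\log t .
\]
Hence $p_1-1/t,p_2,\dots,p_n$ are regular, and $\varepsilon p_n=-\lambda$ on $\Sigma$. If $\lambda|_\Sigma$ were zero, then $dp_1\wedge dp_n$, and therefore $\omega^n$, would be logarithmic. But $\omega^n$ has a double pole, so $\lambda|_\Sigma\neq0$.

For general $c_0$, a component of $\Sigma\cap\{c=c_0\}$ dominates a subvariety given locally by $x_n=0$, $x_1=c_0$. As $\lambda\neq0$, the curves are not tangent to this subvariety. So one of its local algebraic equations has order $1$ on them, which is (b).
\end{proof}

Next let $\bar V$ be a smooth variety of dimension $2n$ with a dominant rational map to $T^*X$. Let $t,\tau$ be functions defining smooth divisors that cross transversally along an irreducible subvariety $\Gamma$. Let $\nu:\bC(\bar V)^\times\to\bZ^2$ be the lexicographic valuation at $\Gamma$ with $\nu(\tau)=(1,0)$ and $\nu(t)=(0,1)$.

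Blowing up $N$ times replaces $(t,\tau)$ by $(t,\tau/t^N)$ and does not change $\Gamma$. For $N\gg0$, a given function of value $(a,b)$ becomes $\tau^at^b$ times a unit at the generic point of $\Gamma$. This has the following consequence.
\begin{enumerate}[label=($*$)]
\item Given finitely many non-zero functions, there is a dense open subset $\Gamma^\circ\subseteq\Gamma$ with this property: for $\ell\gg0$, on every arc centred in $\Gamma^\circ$ with $\ord t=1$ and $\ord\tau=\ell$, a given function of value $(a,b)$ has order $a\ell+b$.
\end{enumerate}

\begin{lem}\label{l.log}
Assume that, at the generic point of $\Gamma$, the form $\theta$ is logarithmic along $\{t\tau=0\}$ and has a pole along $\{\tau=0\}$, and that $\omega^n$ generates the logarithmic forms of top degree. Then $\nu$ has no centre on $T^*X$, and $\nu(\bC(X)^\times)=\nu(\bC(T^*X)^\times)$.
\end{lem}

\begin{proof}
If $\nu$ had a centre on $T^*X$, so would the divisor $\{\tau=0\}$, and $\theta$ would have no pole there.

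By equality in Abhyankar's inequality, there are $x_1,\dots,x_n\in\bC(X)$ such that $x_1,\dots,x_k$ have linearly independent values, while the residues of $x_{k+1},\dots,x_n$ form a transcendence basis of the residue field of $\nu|_{\bC(X)}$. The blow-ups above preserve the hypotheses, so we may assume that each $x_i$ is a monomial times a unit. Then the $d\log x_i$ are part of a basis of logarithmic forms, and $\theta=\sum p_i\,d\log x_i$ with $p_i$ regular.

Since $\omega^n$ is a generator, the $dp_i$ and $d\log x_i$ together form a basis. Hence $p_1,\dots,p_n$, $x_{k+1},\dots,x_n$ are algebraically independent on $\Gamma$. So $\nu$ restricts on $\bC(T^*X)=\bC(X)(p_1,\dots,p_n)$ to the Gauss extension of $\nu|_{\bC(X)}$, which has the same value group.
\end{proof}

\section{Normal form of the Liouville form}\label{s.normal}

The aim of this section is the following result. It is essential that $V$ contains whole cotangent spaces of $Y$; a birational statement would not locate the punctures.

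\begin{prop}\label{p.normal}
There are smooth morphisms of smooth varieties $S\to B$ and $Y\to B$, the second with connected fibres, an \'etale morphism $S\to\cM^\circ$, and an open immersion over $S$
\[
V=(S\times_BT^*Y)\times\bG_m^r\times R\hookrightarrow S\times_{\cM}T^*X
\]
such that on $V$
\[
\theta=\eta+\theta_Y+\sum_{i=1}^r\beta_i\,d\log\tau_i+\theta_R .
\]
Here $\eta$ is a form on $S$, $\theta_Y$ is the Liouville form of $T^*Y$, the $\tau_i$ are the coordinates of $\bG_m^r$, and $R$ is of one of the following types:
\begin{enumerate}[label=\textup{(\Roman*)}]
\item $R$ is a point and $\theta_R=0$;
\item $R=\bA^1$ and $\theta_R=\alpha\,dz$;
\item $R=\bA^1\times\bG_m$ and $\theta_R=\alpha\,(dz-mz\,d\log\sigma)$, with $m\in\bQ\setminus\{0\}$.
\end{enumerate}
The functions $\alpha$ and $\beta_i$ are units on $S$.
\end{prop}

\subsection{Adapted pairs of subgroups}
A \emph{pair} $(Q,U)$ consists of a connected closed subgroup $Q\subseteq G$ and a closed unipotent normal subgroup $U\subseteq Q$. It is \emph{small} if $Q/U$ is solvable with unipotent radical of dimension at most $1$. Let $M\subseteq\fg^*$ be a closed $G$-stable subvariety. The pair is \emph{adapted} to $\xi\in M\cap\fu^\perp$ if $\xi$ is a smooth point both of $M$ and of the scheme $M\cap\fu^\perp$, and
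\begin{equation}\label{eq.adapted}
T_\xi M\cap\fq^\perp=\fu\xi .
\end{equation}
The inclusion $\supseteq$ always holds, so adaptedness is an open condition on $M\cap\fu^\perp$. With $\fu^\xi=\{x\in\fg\mid\xi([x,\fu])=0\}$ and $\fs_\xi=(T_\xi M)^\perp$, condition \eqref{eq.adapted} is equivalent to $\fu^\xi\subseteq\fq+\fs_\xi$.

\begin{lem}\label{l.step}
If $(G,1)$ is not small, then a general $\xi\in M$ has an adapted pair with $\dim Q/U<\dim G$.
\end{lem}

\begin{proof}
Let $\fn$ be the Lie algebra of the unipotent radical. Suppose first that $\fg$ has a non-zero abelian ideal $\fv\subseteq\fn$ which has dimension at least $2$ or is annihilated by $M$. Put $\fu=\ker(\xi|_\fv)\neq0$ and let $\fq$ be its normaliser. Then $\fu^\xi=\fq$. Near $\xi$, the scheme $M\cap\fu^\perp$ is either $M$ or a general fibre of $M\dashrightarrow\bP(\fv^*)$, so it is smooth.

Otherwise $\fn$ is zero, or it is a Heisenberg algebra, possibly of dimension $1$, whose centre is not annihilated by $M$. Indeed, its centre has dimension at most $1$, and in nilpotency class at least $3$ the last but one non-zero term of the lower central series would be an abelian ideal of dimension at least $2$.

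Choose a reductive Levi subalgebra $\fl$ and an $\fl$-stable complement $W$ to the centre in $\fn$. Let $\fk=[\fl,\fl]$, and let $\fc$ be the sum of the centres of $\fl$ and $\fn$. If $\fk=0$, then $W\neq0$ because $(G,1)$ is not small. An $\fl$-eigenvector in $W$ and the centre of $\fn$ would then span an abelian ideal of dimension $2$. So $\fk\neq0$.

A general $\xi\in M$ has a unique $\exp(\fn)$-conjugate vanishing on $W$. Let $\bar\xi\in\fk^*\cong\fk$ be its restriction, and replace $\xi$ by this conjugate. Then $\fg=\fk\oplus\fc\oplus W$ is orthogonal for the form $\xi([\cdot,\cdot])$, which is non-degenerate on $W$. The differential at $\xi$ of the map $\xi'\mapsto\bar\xi'$ is the restriction to $\fk$. If the general $\bar\xi$ is nilpotent, it stays in a single nilpotent orbit, and therefore
\begin{equation}\label{eq.nilp}
\fk_{\bar\xi}\subseteq\fs_\xi .
\end{equation}
If $\bar\xi=0$, we can thus take for $Q$ the radical of $G$, with $U=1$.

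Let $\bar\xi\neq0$. There is a grading of $\fg$, given by a non-trivial cocharacter of the group with Lie algebra $\fk$, such that $\fk_{\bar\xi}\subseteq\fk_{\leq0}$ and $\bar\xi$ vanishes on $\fk_i$ for all $i$ except one value $j\geq0$. If $\bar\xi$ is nilpotent, take the Jacobson--Morozov grading, with $j=2$. Otherwise take a grading for which $\fk_0$ is the centraliser of the semisimple part of $\bar\xi$; then $j=0$ and $\fk_{\bar\xi}\subseteq\fk_0$. Put
\[
\fq=\fg_{\geq0}\neq\fg,\qquad\fu=\fk_{>j}\oplus W_{>0}.
\]
Then $\fu$ is an ideal of $\fq$ killed by $\xi$. The form pairs $\fk_i$ with $\fk_{j-i}$ and $W_i$ with $W_{-i}$. So $\fu^\xi=\fq+\fk_{\bar\xi}\subseteq\fq+\fs_\xi$, where we use \eqref{eq.nilp} in the nilpotent case. Finally $\fu\cap\fg_\xi=0$, so $M\to\fu^*$ is smooth at $\xi$.
\end{proof}

\begin{lem}\label{l.small}
The set of points of $M$ having a small adapted pair is not contained in a countable union of proper closed subsets $M_i\subset M$.
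\end{lem}

\begin{proof}
We use induction on $\dim G$. If $(G,1)$ is small, it is adapted to every smooth point. Otherwise take $\xi\notin\bigcup M_i$ with a pair $(Q,U)$ as in Lemma \ref{l.step}. Let $L$ be the component of $M\cap\fu^\perp$ through $\xi$. Let $\bar M\subseteq(\fq/\fu)^*$ be the closure of its image under the restriction map $\rho$; it is $Q/U$-stable. The induction hypothesis for $\bar M$ gives a point $\xi'\in L\setminus\bigcup M_i$ such that $(Q,U)$ is adapted to $\xi'$, the map $\rho:L\to\bar M$ is smooth at $\xi'$, and $\rho(\xi')$ has a small adapted pair.

Let $(Q',U')$ be the preimage of that pair in $Q$. Near $\xi'$, the scheme $M\cap\fu'^\perp$ is $\rho^{-1}(\bar M\cap\fu'^\perp)$, which is smooth. A vector in $T_{\xi'}M\cap\fq'^\perp$ is tangent to $L$, and its image under $\rho$ lies in $\fu'\rho(\xi')$. So it lies in $\fu'\xi'+(T_{\xi'}M\cap\fq^\perp)=\fu'\xi'$. Thus $(Q',U')$ is a small pair adapted to $\xi'$.
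\end{proof}

\subsection{Proof of Proposition \ref{p.normal}}

\emph{Step 1. A minimal family of pairs.} A small pair is determined by a maximal torus $T$ of $Q$, by $\fu$, and by at most one further nilpotent $T$-eigenvector. There are countably many conjugacy classes of tori in $G$. Hence, up to conjugacy, the small pairs form countably many algebraic families $(Q_b,U_b)_{b\in B}$. In each of them $Q_b/U_b$ is identified with a fixed group $H$, equal to $T$ or to $T\ltimes\bG_a$. For such a family put
\[
\cZ^+=\{(b,w)\in B\times T^*X\mid\Phi(w)\in\fu_b^\perp\}.
\]
Let $\cA\subseteq\cZ^+$ be the constructible subset where $\Phi(w)\in\cM^\circ$ and $(Q_b,U_b)$ is adapted to $\Phi(w)\in\cM$. By Lemma \ref{l.small}, for some family the map $G\times\cA\to T^*X$, $(g,b,w)\mapsto gw$, is dominant. Choose such a family with $\dim B$ minimal. Choose a component $\cZ$ of the closure of $\cA$ such that $G\times\cZ\to T^*X$ is dominant. By minimality $\cZ$ dominates $B$. Since $\cA$ is open in each fibre of $\cZ^+\to B$, the variety $\cZ$ is a component of $\cZ^+$. In particular it is stable under the groups $Q_b$.

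\emph{Step 2. The reduction map.} The fibre of $\cZ^+$ over $(b,x)\in B\times X$ is the vector space $(\fu_bx)^\perp$. So, after shrinking, $\cZ$ is the vector bundle with these fibres over a locally closed subvariety $X_1\subseteq B\times X$, which is smooth over $B$ and stable under the $Q_b$. After an \'etale base change, $X_1\to B$ has connected fibres.

By Rosenlicht's theorems \cite[Theorems 2 and 10]{Ros}, applied over $\bC(B)$, we may assume that the action of the split solvable groups $Q_b$ has a geometric quotient $X_1\to Y$ with a section. Over $\bC(Y)$, a subgroup of $H$ either contains the unipotent radical or is conjugate to a subgroup of $T$, and subgroups of $T$ are defined over $\bC$. So, after shrinking $Y$, the quotient of $X_1$ by the $U_b$ is a smooth equivariant morphism
\[
X_1\longrightarrow Y\times O,\qquad O=\bar T\quad\text{or}\quad O=\bA^1\times\bar T .
\]
Here $\bar T$ is a quotient of $T$. In the second case, $\bG_a$ acts on $\bA^1$ by translations and $T$ acts on it by a character $\mu$. Write the Liouville form of $T^*O$ as $\langle\beta',d\log\tau\rangle$ or $\alpha\,dz+\langle\beta',d\log\tau\rangle$, with $\beta'\in\bar\ft^*\subseteq\ft^*$. The moment map is then
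\begin{equation}\label{eq.PhiO}
\Phi_O=\beta'\qquad\text{or}\qquad\Phi_O=(\alpha,\ \beta'+\alpha z\mu).
\end{equation}
Its general fibres are irreducible.

For $(b,w)\in\cZ$, the pull-back of the covector $w$ to $X_1$ kills the tangent space of the $U_b$-orbit, so it comes from a covector on $Y\times O$. This defines a morphism
\[
\kappa:\cZ\to T^*Y\times T^*O
\]
which pulls the Liouville form back to $\theta$, and $\Phi_O$ back to $\Phi|_{\fq_b}$. Let $\bar\kappa:\cZ_b\to T^*Y_b\times T^*O$ be the induced map on a fibre over $B$. It is a surjection of vector bundles followed by a fibration in $U_b$-orbits. So it is smooth and surjective, with irreducible fibres of dimension
\[
n-\dim X_{1,b}+\dim\fu_bx=2n-\dim\cZ_b .
\]

\emph{Step 3. Fibres of the moment maps.} Let $(b,w)\in\cZ$ be general, put $\xi=\Phi(w)$, and write $(Q,U)=(Q_b,U_b)$ and $F_O=\Phi_O^{-1}(\xi|_\fq)$. We claim that
\begin{equation}\label{eq.bij}
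\kappa:\cZ_b\cap\Phi^{-1}(\xi)\longrightarrow T^*Y|_{Y_b}\times F_O\quad\text{is bijective.}
\end{equation}

The variety $J=\bar\kappa^{-1}(T^*Y_b\times F_O)$ is irreducible, and $\Phi(J)\subseteq\cM\cap(\xi+\fq^\perp)$. The orbit $U\xi$ is open in this intersection by \eqref{eq.adapted}, and it is closed because $U$ is unipotent. So $\Phi(J)=U\xi$. By Lemma \ref{l.fibre}(1), all $U$-orbits in $J$ have the same dimension. The scheme $\Phi^{-1}(\fu^\perp)$ is smooth at $w$, so $T_w\cZ_b=(d\Phi)^{-1}(\fu^\perp)$, which is the $\omega$-orthogonal of $\fu w$. The common dimension of the orbits is therefore $2n-\dim\cZ_b$. Hence each fibre of $\bar\kappa$ in $J$ is a single $U$-orbit, and it meets $\Phi^{-1}(\xi)$ in a single orbit of $\exp(\fu\cap\fg_\xi)$.

The fibres of $T^*Y|_{Y_b}\to T^*Y_b$ are torsors under $T_b^*B$. Extend $a\in\fu\cap\fg_\xi$ to a local section $\tilde a(b')\in\fu_{b'}$, and apply \eqref{eq.action} to $g=\exp\tilde a$. Since $\xi\circ\ad a=0$, we obtain
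\[
\kappa(\exp(a)w')=\kappa(w')+\delta(a),\qquad\delta(a)=\langle\xi,d_b\tilde a\rangle\in T_b^*B,
\]
for all $w'\in\cZ_b\cap\Phi^{-1}(\xi)$. Differentiating $\langle\Phi,\tilde a\rangle=0$ on $\cZ$ gives
\[
\delta(a)(\dot b)=-\langle d\Phi(\dot w),a\rangle\qquad\text{for all }(\dot b,\dot w)\in T_{(b,w)}\cZ .
\]
In particular $\delta$ is linear. The vectors $d\Phi(\dot w)$ together with $\fg\xi$ span $T_\xi\cM$. So $\delta(a)=0$ implies $a\in\fs_\xi$, and then $\exp(a)$ acts trivially on $\Phi^{-1}(\xi)$. This proves injectivity in \eqref{eq.bij}.

It remains to show that $\delta$ is surjective. Otherwise some $\dot b\neq0$ is killed by all $\delta(a)$. Lift it to $(\dot b,\dot w)\in T_{(b,w)}\cZ$. Then $d\Phi(\dot w)\in(\fu\cap\fg_\xi)^\perp=\fu^\perp+\fg\xi$, so $\dot w\in T_w\cZ_b+\fg w$. Let $B'$ be a smooth hypersurface through $b$ transversal to $\dot b$. The map $G\times\cZ|_{B'}\to T^*X$ is then still submersive at $(1,b,w)$. This contradicts the minimality of $\dim B$, and \eqref{eq.bij} follows.

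\emph{Step 4. Coordinates.} Let $\cL$ be a sufficiently small smooth open subset of the image of $\cZ\to B\times\fg^*$. By \eqref{eq.bij}, the morphism
\[
\cZ|_\cL\to\cL\times_{B\times\fh^*}(T^*Y\times T^*O)
\]
is bijective. Its target is a smooth variety, so it is an isomorphism. Choose a locally closed subvariety $S\subseteq G\times\cL$ on which the dominant map $(g,b,\xi)\mapsto g\xi\in\cM^\circ$ is \'etale. Put $V=S\times_\cL\cZ$ and map it to $T^*X$ by $(g,b,w)\mapsto gw$. The induced map $V\to S\times_\cM T^*X$ is injective between smooth schemes of pure dimension $2n$, so it is an open immersion; the dimension of $V$ is $2n$ because $\cZ_b$ contains a neighbourhood of $w$ in $\Phi^{-1}(\xi)$. By \eqref{eq.action}, $\theta$ pulls back to the Liouville form of $T^*Y\times T^*O$ plus a form on $S$. The map $S\to B$ is dominant, since translation by a covector conormal to its image would give a kernel vector of $\omega$. We shrink $S$ to make it smooth.

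Finally we use \eqref{eq.PhiO}, noting that $\cL$ dominates the image of $\Phi_O$. If $O=\bar T$, we get type (I). If $\mu\notin\bar\ft^*$, then $\alpha$, $z$ and $\beta'$ are functions on $S$, and we get type (I) again. If $\mu=0$, we get type (II). Otherwise choose coordinates $\sigma,\tau_1,\dots,\tau_r$ on $\bar T$ such that $\mu$ is $m$ times the character $\sigma$, with $m\in\bQ\setminus\{0\}$. Let $\beta_0,\dots,\beta_r$ be the components of $\beta'+\alpha z\mu$. The Liouville form of $T^*O$ becomes
\[
\alpha\,dz+(\beta_0-m\alpha z)\,d\log\sigma+\sum_{i=1}^r\beta_i\,d\log\tau_i .
\]
Taking $z-\beta_0/(m\alpha)$ as the new coordinate gives type (III). \qed

\section{Proof of Theorem \ref{t.main} and applications}\label{s.proof}

\subsection{Proof of Theorem \ref{t.main}(2)}
Take $V$ as in Proposition \ref{p.normal} and put $d=\dim Y-\dim B$. The fibres of $V\to S$ are open in general fibres of $\Phi$. Restricting the normal form to them shows that $\theta\wedge\omega|_F\neq0$ leaves two possibilities:
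\begin{enumerate}[label=(\Alph*)]
\item type (I) with $d\geq2$, or type (II) or (III) with $d\geq1$;
\item $r\geq1$, and either type (I) with $d=1$ or type (III) with $d=0$.
\end{enumerate}
In type (III) write $m=m_1/m_2$ with integers $m_1$ and $m_2>0$, and work on the \'etale cover $\widetilde V$ of $V$ given by $\sigma=x^{m_2}$. In the other types put $\widetilde V=V$ and $m_2=1$. The map $\widetilde V\to T^*X$ is \'etale. In particular, only finitely many prime divisors of $\widetilde V$ lie over a given divisor of $T^*X$. In each case we construct families satisfying the hypotheses of Proposition \ref{p.nonbig}.

\subsubsection{Case (A)}
After shrinking $Y$, we define a smooth family of surfaces $Y'\to B'$ over $B$, with two functions $u$ and $\phi$.

In type (I), factor $Y\to B'\to B$ so that the first map has connected fibres of dimension $2$. On a smooth compactification of its generic fibre, choose a finite morphism $[s_0:s_1:s_2]$ to $\bP^2$ of degree at least $2$. We may arrange that the divisor of $s_0$ is reduced, contains the boundary, and meets the divisor of $s_2$ transversally. Shrink $Y$ to $\{s_0\neq0\}$, and put $Y'=Y$, $u=s_1/s_0$ and $\phi=s_2/s_0$.

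In types (II) and (III) we have $\theta_R=a\,du$, with $(a,u)=(\alpha,z)$ and $(a,u)=(\alpha x^{m_1},zx^{-m_1})$ respectively. Factor $Y\to B'\to B$ so that the fibres of the first map are connected curves. After shrinking $Y$, there is a function $\phi$ of degree at least $2$ on these curves whose poles are simple and are exactly the points at infinity. Put $Y'=Y\times\bA^1_u$.

Let $S'$ be the product of $S$ with the torus having coordinates $\tau_i$ and, in type (III), $x$. In all types, a point of $\widetilde V$ is a point of $S'$ together with a covector $p$ on $Y'$ over the same point of $B$. In types (II) and (III), the coefficient of $du$ in $p$ is required to be the unit $a$ on $S'$. Moreover $\theta=\eta'+\theta_{Y'}$, with $\eta'$ a form on $S'$.

Let $b_k$ be \'etale coordinates on $B'$. Consider the points of $\widetilde V$ with
\begin{equation}\label{eq.covector}
p=a\,\vartheta_c+\sum\zeta_k\,db_k,\qquad\vartheta_c=du-(c+2c'\phi)\,d\phi .
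\end{equation}
Here $c$, $c'\neq0$ and the $\zeta_k$ are free parameters, and so is $a\neq0$ in type (I). Let $\cC^\circ$ be the variety of all these data. With $z_0=u-c\phi-c'\phi^2$, we have on $\cC^\circ$
\[
\theta=\Bigl(\eta'+a\,dz_0+\sum\zeta_k\,db_k\Bigr)+a\phi\,dc+a\phi^2\,dc' .
\]
Let $\cC^\circ\to\cH$ record the point of $S'\times_BB'$ and the values of $a,\zeta_k,c,c',z_0$. Its fibres are the curves $u=z_0+c\phi+c'\phi^2$ in the surfaces $Y'_{b'}$.

A general such curve is smooth and connected, and $\phi$ has degree at least $2$ on it, with a simple pole at each point at infinity. This is clear in types (II) and (III). In type (I), the affine curve is smooth for general $z_0$, and its closure is an ample divisor. Its points at infinity are the points $s_0=s_2=0$. There it is smooth, and $s_2$ and $s_0$ vanish on it to orders $1$ and $2$.

For fixed $c'$, the map $\cC^\circ\to\widetilde V$ is birational. For fixed $(c,c')$, it is an embedding along the smooth curves. So Lemma \ref{l.moving} applies. Fix a general $c'$. For general $c$ we obtain a characteristic family with simple punctures, whose divisor is the image of the closure $E_c\subseteq\widetilde V$ of the locus \eqref{eq.covector}. Choose general $c_1,c_2$ for which these images are distinct.

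On a general curve of the first family, $\phi$ has at least two critical points by the Hurwitz formula, and they are not at infinity. We claim that they lie on $E_{c_2}$. Restrict all forms to the surface containing the curve, and note that $\vartheta_{c_2}=\vartheta_{c_1}+(c_1-c_2)\,d\phi$. In types (II) and (III), $d\phi$ vanishes at a critical point, which proves the claim.

In type (I), $d\phi$ and hence $\vartheta_{c_2}$ are multiples of $\vartheta_{c_1}$ at a critical point. So it suffices to see that $\vartheta_{c_2}$ has finitely many zeros, since a general curve then avoids them. A curve of zeros of $\vartheta_c$ is a component of the ramification curve of $(u,\phi)$ on which $u-c\phi-c'\phi^2$ is constant. As $(u,\phi)$ is finite, each component has this property for at most one $c$. This proves the claim.

The same holds with $c_1$ and $c_2$ exchanged, so Proposition \ref{p.nonbig} applies.

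\subsubsection{Case (B)}
Write $\tau=\tau_1$ and $\beta=\beta_1$. Let $b_k$ be \'etale coordinates on $B$, let $c\in\bC$ be general, and let $\ell$ be a positive integer.

In type (I), choose $\phi$ on the curves $Y\to B$ with simple poles exactly at infinity, as above, and put $t=\phi-c$. Where the relative differential of $t$ is non-zero, write covectors on $\{t\neq0\}\subseteq Y$ as $\rho\,d\log t+\sum\zeta_k\,db_k$. In type (III), where $Y=B$, put $t=x$, $z_c=z-cx^{m_1}$ and $\rho=-m_1\alpha z_c$, so that $\theta_R=\alpha\,dz_c+\rho\,d\log t$. In both types
\begin{equation}\label{eq.log}
\theta=\rho\,d\log t+\beta\,d\log\tau+\theta',
\end{equation}
where $\theta'$ involves only $S$, $\rho$, the $\zeta_k$ and $\tau_2,\dots,\tau_r$.

Let $E_{c,\ell}\subseteq\widetilde V$ be the locus $\rho=-\ell\beta$. In type (I), this means all covectors $-\ell\beta\,d\log t+\sum\zeta_k\,db_k$ over $\{t\neq0\}$. On this smooth locally closed hypersurface,
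\[
\theta=\beta\,d\log(\tau t^{-\ell})+\theta'.
\]
Fixing the point of $S$, the $\zeta_k$ and $\tau t^{-\ell},\tau_2,\dots,\tau_r$ therefore defines a characteristic family. Its curves are $Y_b\setminus\{t=0\}$ in type (I) and $\bG_m$ in type (III). Its punctures are the zeros and poles of $t$, at which $t$ has order $\pm1$.

We claim that the punctures are simple when $\ell\gg0$ is prime to $m_2$. Consider a zero of $t$; at a pole, replace $(t,\tau)$ by $(t^{-1},\tau^{-1})$. The coordinates in \eqref{eq.log} define a smooth birational model $\bar V$ of $\widetilde V$ on which $t$ and $\tau$ are allowed to vanish. Let $\Gamma$ be a component of $\{t=\tau=0\}$. In logarithmic coordinates, the coefficient of $\omega^n\neq0$ does not depend on $t$ or $\tau$. So Lemma \ref{l.log} applies.

The valuation $\nu$ is trivial on $\bC(S)$, and $\bC(V)$ arises from $\bC(T^*X)$ by the finite extension of constants $\bC(S)/\bC(\cM)$. Such an extension is unramified. Hence
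\[
\nu(\bC(X)^\times)=\nu(\bC(T^*X)^\times)=\nu(\bC(V)^\times)\ni\nu(\tau),\ \nu(t^{m_2}).
\]
At the corresponding puncture, the curves of $E_{c,\ell}$ have $\ord t=1$ and $\ord\tau=\ell$, and their centres fill the hypersurface $\{\rho=-\ell\beta\}$ of $\Gamma$. This hypersurface meets any given dense open subset of $\Gamma$ for $\ell\gg0$. By ($*$), there are functions in $\bC(X)$ of orders $\ell$ and $m_2$ along the puncture, which gives (b). Whether a valuation is centred on the boundary of a projective compactification of $T^*X$ is decided by the signs of its values on finitely many functions. So ($*$) and Lemma \ref{l.log} also give (a), and the claim follows.

Choose distinct general $c_1,c_2,c_3$. Then choose distinct $\ell_1,\ell_2,\ell_3$ as in the claim, such that the points $(c_i,\ell_i)$ are not collinear and the $E_{c_i,\ell_i}$ define distinct divisors in $T^*X$. A point on a curve of the $i$-th family lies on $E_{c_j,\ell_j}$ as soon as
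\[
\phi=\frac{\ell_ic_j-\ell_jc_i}{\ell_i-\ell_j}\quad\text{in type (I)},\qquad
x^{m_1}=-\frac{\beta}{m_1\alpha}\cdot\frac{\ell_i-\ell_j}{c_i-c_j}\quad\text{in type (III)}.
\]
These values are attained on the punctured curve. They are different for the two indices $j\neq i$, because the three points are not collinear. So Proposition \ref{p.nonbig} applies, and Theorem \ref{t.main} is proved. \qed

\subsection{Proof of Corollary \ref{c.main}}
Suppose that some $G$-invariant homogeneous polynomial of positive degree does not vanish on $\cM$. Then $\xi\notin\fg\xi$ for general $\xi\in\cM$. By Lemma \ref{l.fibre}(3) and Theorem \ref{t.main}, all models of $X$ then have big tangent bundle if and only if $X$ is coisotropic.

A central element of $\fg$ acting non-trivially is such a polynomial. This proves (2), after dividing $G$ by the kernel of the action. It also proves (3), since $X$ and $X\times\bP^1$ have the same corank.

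Let $G$ be reductive. By Theorem \ref{t.Knop}, $X$ is coisotropic if and only if it is spherical. If $c(X)\geq2$, Theorem \ref{t.main}(2) applies. If $r(X)>0$, then $\cM$ has infinitely many orbits, so it is not contained in the nilpotent cone and the first paragraph applies.

There remains the case $c(X)=1$, $r(X)=0$. Here the general orbits are flag varieties \cite[Proposition 10.1]{Tim} of codimension $1$. So the fixed locus of a Borel subgroup contains a curve meeting each general orbit once. Let $C$ be its normalisation and $P$ the stabiliser of its general point. The morphism $G/P\times C\to X$ is birational. A contracted curve would lie in a fibre over $C$, because an orbit contains at most one Borel fixed point. But the pull-back of an ample class is ample on a general fibre, hence on all fibres. Thus $X\cong G/P\times C$, and the same holds for every model. Finally $\bC[T^*X]=\bC[T^*(G/P)]\otimes\bC[T^*C]$, so $TX$ is big if and only if $C\cong\bP^1$. \qed

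\subsection{Proof of Theorem \ref{t.groups}}
Statement (1) follows from Theorem \ref{t.main}(1) and Example \ref{e.coisotropic}(2).

Let $G$ act on itself by left translations. The fibre of $\Phi$ over $\xi$ in $T^*G$ is a copy of $G$, on which $\theta$ is the right-invariant form $\xi$. By Theorem \ref{t.main}(2), we may assume that $\xi\wedge d\xi=0$ for all $\xi$, that is, every hyperplane of $\fg$ is a subalgebra. Then $[x,y]$ always lies in the span of $x$ and $y$. Hence $[x,y]=\lambda(x)y-\lambda(y)x$ for a linear form $\lambda$ \cite[Example 1.7]{Mil}. If $\lambda=0$, then $G$ is commutative and Theorem \ref{t.Liu} applies. Otherwise $G\cong G_{k,m}$ for some $k,m\geq1$.

Identify $G_{k,m}$ with $\{(x,b)\in\bA^1\times\bA^k\mid x\neq0\}$, with the action $(s,v)(x,b)=(sx,s^mb+v)$. Write $\theta=p\,dx+\langle\alpha,db\rangle$.

\subsubsection{The case $m\geq2$}
For $c\in\bC^k$, the action extends to the affine space with coordinates $(x',b')=(1/x,\,b-cx^m)$. Let $D_c$ be its divisor $\{x'=0\}$. Take a smooth projective equivariant compactification $X$ containing, generically, the divisor $\{x=0\}$ and three divisors $D_c$.

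Suppose that $TX$ is big. By the Lie--Kolchin theorem, there is a homogeneous $G$-eigenfunction $f\in\bC[T^*X]$ vanishing over these four divisors. It has the form $f=x^jP(y,\alpha)$, where $y=px^{1-m}$ and $P$ is a polynomial. Let $e$ be the degree of $P$ in $y$. Vanishing over $\{x=0\}$ gives $j>(m-1)e$.

If $p'$ is the coordinate dual to $x'$, then $y+m\langle\alpha,c\rangle=-x'^{\,m+1}p'$. So vanishing over $D_c$ gives $(m+1)\mu_c>j$, where $\mu_c$ is the multiplicity of the factor $y+m\langle\alpha,c\rangle$ in $P$. Summing over the three values of $c$, we get $(m+1)e>3j>3(m-1)e$. This is impossible for $m\geq2$.

\subsubsection{The case $m=1$}
Let $X$ be any smooth projective equivariant compactification. The components $\alpha$ and $h=xp+\langle\alpha,b\rangle$ of $\Phi$ are regular on $T^*X$. Let $D$ be a prime divisor in the boundary, put $v=\ord_D$, and number the coordinates so that $v(b_1)=\min_iv(b_i)$. There are three possibilities.
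\begin{enumerate}[label=(\roman*)]
\item $v(x)\geq0$ and $v(b_1)\geq0$. Then $v$ has a $G$-stable centre on $\bA^{1+k}$, so $D$ is the divisor $\{x=0\}$. The functions $x,b,p,\alpha$ are regular over its generic point.
\item $v(b_1)<\min\{0,v(x)\}$. Put $\bar b=b/b_1$. The form
\[
\theta-h\,d\log x=b_1\bigl(\langle\alpha,d\bar b\rangle+\langle\alpha,\bar b\rangle\,d\log(b_1/x)\bigr)
\]
is logarithmic along $\pi^{-1}(D)$. Since $b_1$ has a pole, the bracket vanishes there as a logarithmic form. So on $\pi^{-1}(D)$ we have $\langle\alpha,\bar b\rangle=0$ and $\langle\alpha,d\bar b\rangle=0$, and hence $\langle d\alpha,\bar b\rangle=0$. Thus the $\alpha_i$ are algebraically dependent on $\pi^{-1}(D)$.
\item $v(x)<0$ and $v(x)\leq v(b_1)$. The formula $p=h/x-\langle\alpha,b/x\rangle$ shows that $\partial_x$ is regular at the generic point of $D$ and tangent to $D$. So $p,\alpha_1,\dots,\alpha_k$ induce $k+1$ Poisson commuting functions on the cotangent bundle of an open subset of $D$. As $\dim D=k$, they are algebraically dependent on $\pi^{-1}(D)$.
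\end{enumerate}
Choose non-zero polynomials $P_1(\alpha)$ and $P_2(p,\alpha)$ vanishing over all divisors of types (ii) and (iii) respectively. For $N\gg0$, the function $f=P_1^NP_2$ is regular on $T^*X$ and vanishes over all of these divisors. Hence $x,b,p,\alpha\in\bC[T^*X][1/f]$, and $TX$ is big. \qed

\begin{thebibliography}{HLS22}

\bibitem[Akh85]{Akh} D.~N. Akhiezer, \emph{Actions with a finite number of orbits}, Funct. Anal. Appl. \textbf{19} (1985).

\bibitem[Dix77]{Dix} J.~Dixmier, \emph{Enveloping algebras}, North-Holland, 1977.

\bibitem[Duf82]{Duf} M.~Duflo, \emph{Th\'eorie de Mackey pour les groupes de Lie alg\'ebriques}, Acta Math. \textbf{149} (1982).

\bibitem[FL24]{FL} B.~Fu and J.~Liu, \emph{Symplectic singularities arising from algebras of symmetric tensors}, arXiv:2409.07264.

\bibitem[HL23]{HL} A.~H\"oring and J.~Liu, \emph{Fano manifolds with big tangent bundle: a characterisation of $V_5$}, Collect. Math. \textbf{74} (2023).

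\bibitem[HLS22]{HLS} A.~H\"oring, J.~Liu and F.~Shao, \emph{Examples of Fano manifolds with non-pseudoeffective tangent bundle}, J. Lond. Math. Soc. \textbf{106} (2022).

\bibitem[HR04]{HR} J.-M. Hwang and S.~Ramanan, \emph{Hecke curves and Hitchin discriminant}, Ann. Sci. \'Ecole Norm. Sup. \textbf{37} (2004).

\bibitem[Hsi15]{Hsi} J.-C. Hsiao, \emph{A remark on bigness of the tangent bundle of a smooth projective variety and $D$-simplicity of its section rings}, J. Algebra Appl. \textbf{14} (2015).

\bibitem[KK26]{KK} H.~Kim and J.-S. Kim, \emph{Bigness of tangent bundles of blow-ups of ruled surfaces}, arXiv:2607.03382.

\bibitem[KM98]{KM} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[Kno90]{Kno90} F.~Knop, \emph{Weylgruppe und Momentabbildung}, Invent. Math. \textbf{99} (1990).

\bibitem[Kno94]{Kno94} F.~Knop, \emph{The asymptotic behavior of invariant collective motion}, Invent. Math. \textbf{116} (1994).

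\bibitem[Kon26]{Kon} N.~Kononenko, \emph{Affinizations of cotangent bundles of reductive group compactifications}, arXiv:2612.34489.

\bibitem[Liu23]{Liu} J.~Liu, \emph{On moment map and bigness of tangent bundles of $G$-varieties}, Algebra Number Theory \textbf{17} (2023); arXiv:2202.11433.

\bibitem[Mil76]{Mil} J.~Milnor, \emph{Curvatures of left invariant metrics on Lie groups}, Adv. Math. \textbf{21} (1976).

\bibitem[Ros56]{Ros} M.~Rosenlicht, \emph{Some basic theorems on algebraic groups}, Amer. J. Math. \textbf{78} (1956).

\bibitem[Tim11]{Tim} D.~A. Timashev, \emph{Homogeneous spaces and equivariant embeddings}, Springer, 2011.

\bibitem[Vin01]{Vin} \`E.~B. Vinberg, \emph{Commutative homogeneous spaces and co-isotropic symplectic actions}, Russian Math. Surveys \textbf{56} (2001).

\end{thebibliography}
\end{document}
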